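\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue}

\newcommand{\Pb}{\mathbb P}
\newcommand{\Qb}{\mathbb Q}
\newcommand{\Eb}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\def\ER{Erd\H{o}s--R\'enyi\ }

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the low-degree transition for detecting correlated stochastic block models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Testing whether two unlabeled random graphs are correlated is a basic example of a problem with a computational threshold. Let the two graphs be subsampled with probability $s$ from one sparse stochastic block model with average degree $\lambda$ and divergence parameter $\epsilon$. Chen, Ding, Gong and Li showed that the low-degree threshold for testing this pair against independent \ER graphs is $s=\min\{\sqrt\alpha,\frac1{\lambda\epsilon^2}\}$, where $\alpha\approx0.338$ is Otter's constant.

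We give a short proof of both halves of their theorem. For the lower bound, we observe that the coefficients of the conditional low-degree likelihood ratio form a Gram matrix. It therefore suffices to bound the expectation of a square in a single graph, and no cancellation has to be tracked under the conditioning. The argument also proves more: it reaches degree $n^c$ for a constant $c>0$, in place of $n^{o(1)}$, and it rules out strong separation for the original pair of measures.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns two sparse random graphs that are drawn from the same block model and then relabeled. Throughout, an integer $k\ge2$ and real numbers $\lambda>0$ and $\epsilon,s\in(0,1)$ are fixed, and $n\to\infty$. We write $\mathcal K_n$ for the complete graph on $[n]$, and we put $p=\lambda/n$ and $q=sp$.

\begin{defn}[Stochastic block model]
Let $\sigma_1,\dots,\sigma_n$ be independent uniform elements of $\mathbb Z_k$. For an edge $e=\{i,j\}$ of $\mathcal K_n$ put $\omega_e=k\one_{\{\sigma_i=\sigma_j\}}-1$. Given $\sigma$, the graph $G$ contains each edge $e$ independently with probability $p(1+\epsilon\omega_e)$.
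\end{defn}

\begin{defn}[Correlated stochastic block models]
Let $G$ be as above, and let $\pi_*$ be a uniform permutation of $[n]$ independent of $(\sigma,G)$. Form $A$ from $G$, and $B$ from $\pi_*(G)$, by keeping each edge with probability $s$, all choices being independent. We write $\Pb_*$ for the joint law of all these variables and $\Pb$ for the law of $(A,B)$.
\end{defn}

Let $\Qb$ be the law of two independent \ER graphs $\mathcal G(n,q)$. The detection problem is to test $\Pb$ against $\Qb$. Its threshold involves the number $t_m$ of unlabeled trees with $m$ edges. Otter \cite{Otter48} proved that
\begin{equation}\label{eq-otter}
\lim_{m\to\infty}t_m^{1/m}=1/\alpha,\qquad \alpha\approx0.338 .
\end{equation}
We give a new proof of the main theorem of Chen, Ding, Gong and Li \cite[Theorem~1.3]{CDGL24}, in the following stronger form. Strong separation is recalled in Definition~\ref{def-sep}.

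\begin{thm}[Low-degree detection threshold]\label{thm-main}
The following statements hold.
\begin{enumerate}
\item[(1)] Suppose $s>\min\{\sqrt\alpha,\frac1{\lambda\epsilon^2}\}$. Whenever $D_n\to\infty$ and $D_n=o(\frac{\log n}{\log\log n})$, a polynomial of degree at most $D_n$ strongly separates $\Pb$ and $\Qb$. It yields a test that runs in time $n^{2+o(1)}$ and errs with probability $o(1)$ under both measures.
\item[(2)] Suppose $s<\min\{\sqrt\alpha,\frac1{\lambda\epsilon^2}\}$. There is $c>0$ such that no polynomial of degree at most $n^c$ strongly separates $\Pb$ and $\Qb$. Theorem~\ref{thm-lower} gives a quantitative version.
\end{enumerate}
\end{thm}

\begin{remark}\label{rmk-compare}
The precise hardness statement in \cite{CDGL24} is Theorem~2.5 there. It provides events $\mathcal E$ with probability bounded away from zero, and measures $\Pb'$ within total variation distance $o(1)$ of $\Pb(\cdot\mid\mathcal E)$, such that no polynomial of degree $n^{o(1)}$ strongly separates $\Pb'$ and $\Qb$. Theorem~\ref{thm-lower} contains this statement. In it, $\Pb'$ is the conditional law itself, and the probability of $\mathcal E$ can be taken arbitrarily close to $1$.
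\end{remark}

\subsection{Background and related work}

\textbf{Community detection.} The graph $A$ alone is a block model with average degree $\lambda s$, and $\epsilon^2\lambda s=1$ is its Kesten--Stigum threshold. The algorithmic role of this threshold was predicted in \cite{DKMZ11}. Above it, one can detect the communities by counting cycles, an idea of Mossel, Neeman and Sly \cite{MNS15} that we use in Section~\ref{sec-upper}. Below it, low-degree lower bounds for a single graph appear in \cite{HS17,BBKMW21}.

\textbf{Correlated random graphs.} For correlated \ER graphs, Mao, Wu, Xu and Yu \cite{MWXY24} introduced the signed tree statistic that we use above $\sqrt\alpha$. The same constant governs correlation detection in trees \cite{GMS24}, and it enters the information threshold at constant degree \cite{Feng25}. Ding, Du and Li \cite{DDL23} proved low-degree hardness below $\sqrt\alpha$, up to degree $e^{o(\sqrt{\log n})}$ when the average degree is constant.

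\textbf{Correlated stochastic block models.} The closest work to ours is \cite{CDGL24}, which extends the method of \cite{DDL23} and contains the only earlier proof of the threshold that we know of. Two insights from these papers remain essential here: one must control dense subgraphs of $G$ \cite{DDL23}, and in the presence of communities one must also control short cycles \cite{CDGL24}. Li \cite{Li25} derives conditional hardness results for other tasks from the lower bound of \cite{CDGL24}. Testing against two independent block models is studied in \cite{CDGL25}.

\textbf{Low-degree tests.} We refer to \cite{Hopkins18,Wein25} for the framework. Its lower bounds are evidence of hardness and do not by themselves apply to all efficient algorithms; see \cite{Mao26}. Conditioning in low-degree calculations was developed in \cite{BAH22,CGH22,DMW23}. Bases of invariant polynomials indexed by unlabeled graphs, and their Gram matrices, are studied in \cite{KMW24,CGGV25}. There the goal is near orthogonality, whereas we need only an upper bound by a diagonal matrix.

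\subsection{Our contributions}

The lower bound in \cite{CDGL24} estimates the conditional Fourier coefficients one at a time. These are expectations of signed quantities, and conditioning disturbs their cancellations. That proof therefore builds a surrogate measure by deleting edges, compares it with the conditional law in total variation, rewrites polynomials in an admissible basis, and couples the models with different community labels. Our proof needs none of these steps. It rests on three observations.

\medskip\noindent (i) Given $G$, invariant statistics of $A$ and of $B$ are independent and have the same conditional means. After grouping by isomorphism type, the conditional coefficients thus form a positive semidefinite matrix. The Frobenius norm is monotone on such matrices, so it suffices to bound $\Eb[\one_{\mathcal E}\,g(G)^2]$ for polynomials $g$ of \emph{one} graph.

\medskip\noindent (ii) Since $g^2$ is nonnegative, pointwise inequalities are now available. One application of Cauchy--Schwarz separates off the components that are too dense or that are small and contain a cycle. The price is a single random factor $Z$ with bounded mean, and $\mathcal E$ is the event that $Z$ is not large.

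\medskip\noindent (iii) What remains is a second moment with no conditioning. We bound it by a weighted row sum (Schur's test).

\medskip
For the upper bound we keep the known statistics. A single power count gives all the moments of the tree statistic, and sparsity lets us evaluate it exactly, without color coding. Apart from textbook facts, the only result that we use without proof is \eqref{eq-otter}.

\subsection{Notations}

\begin{itemize}
\item \emph{Graphs.} Unless we say otherwise, a graph is identified with its edge set and has no isolated vertices. The graph $S$ has $|S|$ edges and $v(S)$ vertices. Its \emph{cycle rank} is $r(S)=|S|-v(S)+\#\{\text{components of }S\}$. A \emph{bridge} is an edge that lies on no cycle. We write $G_e,A_e,B_e$ for edge indicators.
\item \emph{Unlabeled graphs.} Boldface letters denote isomorphism classes, and $N_{\mathbf H}$ is the number of copies of $\mathbf H$ in $\mathcal K_n$. The set of unlabeled trees with $m$ edges is $\mathcal T_m$.
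\item \emph{Threads.} Call two edges of $S$ \emph{consecutive} if they share a vertex of degree $2$. The classes of the equivalence relation that this generates are the \emph{threads} of $S$. A thread is either a component that is a cycle, or a path whose inner vertices have degree $2$ and whose two ends do not. The two ends may coincide.
\end{itemize}
The symbol $\Eb$ without a subscript refers to $\Pb_*$. Constants $C$, and those implicit in $O(\cdot)$, depend only on $k,\lambda,\epsilon,s$ and may change from line to line. We always take $n$ sufficiently large. For symmetric matrices, $M\preceq M'$ means that $M'-M$ is positive semidefinite.

\subsection{Organization of this paper}

Section~\ref{sec-framework} states the two halves of Theorem~\ref{thm-main} precisely and sets up the tools they share. Section~\ref{sec-upper} proves the upper bound and Section~\ref{sec-lower} the lower bound. The appendices contain the running time analysis and three elementary sums over graphs.

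\section{The low-degree polynomial framework}\label{sec-framework}

A polynomial means a sequence $f=f_n$ of real polynomials in the edge indicators of $(A,B)$. We use the criterion of \cite{BAH22}.

\begin{defn}\label{def-sep}
The polynomial $f$ \emph{strongly separates} $\Pb$ and $\Qb$ if $\Eb_\Pb f\ne\Eb_\Qb f$ for large $n$ and
\[
\max\{\Var_\Pb f,\Var_\Qb f\}=o\big((\Eb_\Pb f-\Eb_\Qb f)^2\big).
\]
\end{defn}

In that case, comparing $f$ with the midpoint of its two means gives a test with vanishing errors, by Chebyshev's inequality. The next two theorems together give Theorem~\ref{thm-main}.

\begin{thm}\label{thm-upper}
Suppose $s^2>\alpha$ or $\epsilon^2\lambda s>1$. Let $D_n\to\infty$ with $D_n=o(\frac{\log n}{\log\log n})$. Then a polynomial of degree at most $D_n$ strongly separates $\Pb$ and $\Qb$. With probability $1-o(1)$ under both measures, an algorithm that runs in time $n^{2+o(1)}$ evaluates it exactly.
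\end{thm}

\begin{thm}\label{thm-lower}
Suppose $s^2<\alpha$ and $\epsilon^2\lambda s<1$. There are $c,C>0$ such that for each fixed $\delta\in(0,\frac12]$ there are events $\mathcal E=\mathcal E_n$, determined by $G$, with the following properties. Here $\Pb'$ denotes the law of $(A,B)$ under $\Pb_*(\cdot\mid\mathcal E)$.
\begin{enumerate}
\item[(1)] $\Pb_*(\mathcal E)\ge1-\delta$.
\item[(2)] For large $n$, every $f$ of degree at most $n^c$ satisfies $|\Eb_{\Pb'}f|\le C\delta^{-1}\sqrt{\Eb_\Qb f^2}$.
\item[(3)] No polynomial of degree at most $n^c$ strongly separates $\Pb'$ and $\Qb$, or $\Pb$ and $\Qb$.
\end{enumerate}
\end{thm}

Both proofs use the polynomials
\begin{equation}\label{eq-basis}
\psi_S(A)=\prod_{e\in S}\frac{A_e-q}{\sqrt{q(1-q)}}\quad(S\subset\mathcal K_n),\qquad
X_{\mathbf H}(A)=N_{\mathbf H}^{-1/2}\sum_{S\cong\mathbf H}\psi_S(A).
\end{equation}
The products $\psi_S(A)\psi_T(B)$ with $|S|+|T|\le D$ form an orthonormal basis, under $\Qb$, of the polynomials of degree at most $D$. The function $X_{\mathbf H}$ is invariant under relabeling the vertices.

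All our averages over the community labels come from the classical expansion in flows, which goes back to Tutte \cite{Tutte54}.

\begin{lemma}\label{lem-flow}
Let $U\subset\mathcal K_n$, let $x_e,y_e$ be real numbers, and put $I=\Eb\prod_{e\in U}(x_e+y_e\omega_e)$.
\begin{enumerate}
\item[(i)] $|I|\le k^{r(U)}\prod_{e}\max\{|x_e|,|y_e|\}$.
\item[(ii)] If $x_e=0$ for some bridge $e$ of $U$, then $I=0$.
\item[(iii)] If $U$ is a forest, then $I=\prod_ex_e$. If $U$ is a cycle, then $I=\prod_ex_e+(k-1)\prod_ey_e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Orient the edges, and let $\zeta$ be a primitive $k$-th root of unity. For $e=(i,j)$ we have $\omega_e=\sum_{h\in\mathbb Z_k\setminus\{0\}}\zeta^{h(\sigma_i-\sigma_j)}$. Expanding the product and averaging over $\sigma$ gives
\[
I=\sum_{\varphi}\ \prod_{e:\varphi(e)=0}x_e\prod_{e:\varphi(e)\ne0}y_e .
\]
The sum is over flows, that is, maps $\varphi:U\to\mathbb Z_k$ with zero net outflow at each vertex. A flow vanishes on a bridge, as one sees by summing the constraints over one side of it. So the only flow on a forest is zero. Hence a flow is determined by its values outside a spanning forest, and there are at most $k^{r(U)}$ flows. On a cyclically oriented cycle the flows are the $k$ constant maps. All three claims follow.
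\end{proof}

\section{Detection via counting trees and cycles}\label{sec-upper}

This section proves Theorem~\ref{thm-upper}. Put $m=\lfloor D_n/2\rfloor$. Then $m\to\infty$ and
\begin{equation}\label{eq-m}
m^{O(m)}(\log n)^m=n^{o(1)}.
\end{equation}
We use the statistics of \cite{MWXY24} and \cite{MNS15}, both of degree at most $D_n$:
\[
f_{\rm tree}=\sum_{\mathbf T\in\mathcal T_m}X_{\mathbf T}(A)X_{\mathbf T}(B),\qquad
f_{\rm cyc}=\#\{\text{cycles of length $m$ in }A\}.
\]

\begin{proposition}\label{prop-sep}
If $s^2>\alpha$, then $f_{\rm tree}$ strongly separates $\Pb$ and $\Qb$. If $\epsilon^2\lambda s>1$, then $f_{\rm cyc}$ does.
\end{proposition}

\begin{lemma}\label{lem-time}
Under both $\Pb$ and $\Qb$, with probability $1-o(1)$ all degrees in $A$ and $B$ are at most $\log n$. On such inputs, $f_{\rm tree}$ and $f_{\rm cyc}$ can be computed with $n^{2+o(1)}$ arithmetic operations.
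\end{lemma}

Lemma~\ref{lem-time} is proved in Appendix~\ref{app-time}. The two statements give Theorem~\ref{thm-upper}, since the algorithm can check the degrees first and answer arbitrarily if the check fails. The midpoints used by the test can be read off from the means computed below.

We will use one crude count twice. For $d\le4$, by choosing first the vertices and then the edges, we get
\begin{equation}\label{eq-tuples}
\#\{(S_1,\dots,S_d):|S_i|=m,\ v(S_1\cup\dots\cup S_d)=v\}\le n^v(8m)^{8m}=n^{v+o(1)}.
\end{equation}

\subsection{Moments of the tree counts}

The signed tree counts obey Wick's formula up to a small error.

\begin{lemma}\label{lem-wick}
Let $d\in\{2,4\}$. For $i\le d$ let $\mathbf T_i\in\mathcal T_m$, and let $W_i$ be one of the symbols $A,B$. Put $\gamma_{ij}=\one_{\{\mathbf T_i=\mathbf T_j\}}$ if $W_i,W_j$ are the same symbol, and $\gamma_{ij}=s^m\one_{\{\mathbf T_i=\mathbf T_j\}}$ otherwise. Uniformly in these choices,
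\[
\Eb_\Pb\prod_{i=1}^dX_{\mathbf T_i}(W_i)=\sum_{\text{pairings of }[d]}\ \prod_{\text{pairs }\{i,j\}}\gamma_{ij}+O(n^{-1+o(1)}).
\]
\end{lemma}

\begin{proof}
By invariance of $X_{\mathbf T}$ we may take $\pi_*$ to be the identity. Expand the left side over tuples of copies $S_i\cong\mathbf T_i$, and let $U=\bigcup_iS_i$. Given $\sigma$, the expectation of $\prod_i\psi_{S_i}(W_i)$ factors over the edges of $U$. The factor of an edge $e$ depends only on $\omega_e$, which takes two values, so it has the form $x_e+y_e\omega_e$ and its mean is $x_e$. If $e$ lies in $h\ge1$ of the trees, the factor is $O(n^{h/2-1})$, by considering $G_e=1$ and $G_e=0$ separately. Also $N_{\mathbf T_i}\ge\binom n{m+1}=n^{m+1-o(1)}$. By \eqref{eq-tuples}, the tuples with given values of $v(U)$ and $|U|$ therefore contribute, in absolute value, at most
\begin{equation}\label{eq-power}
n^{v(U)}\cdot n^{-d(m+1)/2}\cdot n^{dm/2-|U|}\cdot n^{o(1)}=n^{v(U)-|U|-d/2+o(1)}.
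\end{equation}

If $h=1$ then $x_e=0$. By Lemma~\ref{lem-flow}(ii), we may thus assume that every bridge of $U$ lies in at least two trees. Then each component of $U$ contains at least two trees, so
\[
v(U)-|U|\le\#\{\text{components of }U\}\le d/2 .
\]
By \eqref{eq-power}, the tuples with $v(U)-|U|<d/2$ contribute $O(n^{-1+o(1)})$ in total. For the other tuples, $U$ is a forest with exactly two trees in each component. These two trees coincide, because all edges of $U$ are bridges.

It remains to sum over tuples whose trees coincide in pairs, different pairs being vertex-disjoint. A pairing that matches isomorphic trees gives $(1-O(m^2/n))\prod_iN_{\mathbf T_i}^{1/2}$ such tuples. Each has expectation $\prod_ex_e$ by Lemma~\ref{lem-flow}(iii). Here $x_e=1$ if the two trees containing $e$ carry the same symbol, and $x_e=(s-q)/(1-q)=s+O(1/n)$ otherwise. This gives the main term.
\end{proof}

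\subsection{Strong separation}

\begin{proof}[Proof of Proposition~\ref{prop-sep}]
Under $\Qb$ the summands of $f_{\rm tree}$ are centered and orthonormal, so $f_{\rm tree}$ has mean $0$ and variance $t_m$. Since $t_m=n^{o(1)}$, Lemma~\ref{lem-wick} gives
\[
\Eb_\Pb f_{\rm tree}=t_ms^m+O(n^{-1/2}),\qquad
\Eb_\Pb f_{\rm tree}^2=t_m^2s^{2m}+t_m(1+s^{2m})+O(n^{-1/2}).
\]
Both variances are thus $O(t_m)$. If $s^2>\alpha$, this is $o(t_m^2s^{2m})$ by \eqref{eq-otter}.

Next let $\mu=\Eb_\Qb f_{\rm cyc}=(1+o(1))(\lambda s)^m/(2m)$. By Lemma~\ref{lem-flow}(iii),
\[
\Eb_\Pb f_{\rm cyc}=(1+(k-1)\epsilon^m)\mu .
\]
Under either measure, vertex-disjoint cycles occur independently, and a given graph $U$ lies in $A$ with probability at most $(kq)^{|U|}$. The union of two distinct cycles with a common vertex has more edges than vertices. By \eqref{eq-tuples}, such pairs contribute $O(n^{-1+o(1)})$ to the second moment. Hence both variances are at most $k\mu+o(1)$. If $\epsilon^2\lambda s>1$, then $\epsilon^{2m}\mu\to\infty$, so the variances are $o(\epsilon^{2m}\mu^2)$, as required.
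\end{proof}

\section{Low-degree hardness for the detection problem}\label{sec-lower}

We now prove Theorem~\ref{thm-lower}. Its hypotheses allow us to fix $a,b$ with
\[
s<a<\sqrt\alpha,\qquad \max\{s,\epsilon\sqrt{\lambda s}\}<b<1 .
\]
Next fix $\rho>1$ close to $1$, and then $\eta\in(0,1)$ small, so that $\rho b<1$ and
\begin{equation}\label{eq-beta}
\beta:=(\rho a)^2+\eta^2\sum_{\ell\ge1}(\rho b)^{2\ell}<\alpha .
\end{equation}
Put $K=2k/\eta$ and $\kappa=2(k+1)^2\lambda$, and fix $L\ge3$ with $\rho^{L-3}\ge\kappa/a^3$. We prove the theorem with $c=1/(5L)$. Write $D=\lfloor n^c\rfloor$, and note that $D\le n^{1/15}$.

For $S\subset\mathcal K_n$ define
\[
Y_S=\Eb[\psi_S(A)\mid G]=\prod_{e\in S}Y_e,\qquad Y_e=\frac{s(G_e-p)}{\sqrt{q(1-q)}} .
\]
Given $\sigma$, the variables $Y_e$ are independent, and direct calculation gives
\begin{equation}\label{eq-edge}
\begin{gathered}
\Eb[Y_e\mid\sigma]=\epsilon\sqrt{\tfrac q{1-q}}\,\omega_e,\qquad
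\Eb[Y_e^2\mid\sigma]=\tfrac{s(1-p)}{1-q}+\tfrac{s(1-2p)}{1-q}\,\epsilon\,\omega_e,\\
\Eb\big[|Y_e|\bigm|\sigma\big]\le(k+1)\sqrt{\tfrac q{1-q}}\le\sqrt{\kappa/n}.
\end{gathered}
\end{equation}

\subsection{Truncation on bad components}

\begin{defn}\label{def-weight}
For a graph $S$ put
\[
u(S)=\prod_{\text{threads }P}\max\{a^{|P|},\eta b^{|P|}\},\qquad
w(S)=u(S)\prod_{\text{components }H}\rho^{|H|}\,v(H)^{-r(H)} .
\]
A nonempty connected graph $H$ is \emph{good} if $(Kv(H))^{r(H)}\le\rho^{|H|}$, and \emph{bad} otherwise.
\end{defn}

Both weights depend only on the isomorphism class, are multiplicative over components, and equal $1$ on the empty graph. The definition of a good graph is made so that
\begin{equation}\label{eq-good}
K^{r(S)}u(S)\le w(S)\quad\text{if all components of $S$ are good.}
\end{equation}

\begin{remark}
Here is the reason for these weights. Without communities, the $Y_S$ are orthogonal and $\Eb Y_S^2\approx s^{|S|}$. The squared norm of the low-degree likelihood ratio is then essentially $\sum_{\mathbf H}s^{2|\mathbf H|}$ \cite{MWXY24,DDL23}. For $s^2<\alpha$ this series converges over forests, but not over all graphs. The square of the factor $v^{-r}$ cancels the number of ways to add $r$ edges to a tree on $v$ vertices. The term $\eta b^{|P|}$ leaves room for the community signal along a long thread.
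\end{remark}

\begin{lemma}\label{lem-sum}
We have $\sum_{\mathbf H}w(\mathbf H)^2<\infty$, where the sum is over all unlabeled graphs.
\end{lemma}

The proof, in Appendix~\ref{app-graphs}, is the only place where the lower bound uses Otter's theorem. Now let $\mathcal R$ be the set of graphs $R\subset\mathcal K_n$ with $|R|\le D$ whose components are all bad, including the empty graph. Define
\begin{equation}\label{eq-Z}
Z=\sum_{R\in\mathcal R}\frac{|Y_R|\;\Eb|Y_R|}{w(R)},\qquad \mathcal E=\{Z\le\delta^{-1}\Eb Z\}.
\end{equation}
The variable $Z\ge1$ is a function of the isomorphism class of $G$. Markov's inequality gives Item~(1) of Theorem~\ref{thm-lower}.

\begin{lemma}\label{lem-Z}
We have $\Eb Z=O(1)$.
\end{lemma}

\begin{proof}
By \eqref{eq-edge}, $(\Eb|Y_R|)^2\le(\kappa/n)^{|R|}$. A graph $R$ is determined by its set of components, and a connected $\mathbf H$ has at most $n^{v(\mathbf H)}=n^{|\mathbf H|+1-r(\mathbf H)}$ copies. Using $1+x\le\exp(x)$, we get
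\[
\log\Eb Z\le\sum_{\mathbf H\text{ bad},\ |\mathbf H|\le D}\frac{n^{1-r(\mathbf H)}\kappa^{|\mathbf H|}}{w(\mathbf H)} .
\]
Fix a bad $\mathbf H$ in this sum, and write $v=v(\mathbf H)$ and $r=r(\mathbf H)$. Trees are good, so $r\ge1$. If $r=1$, then $v=|\mathbf H|$ and $\rho^v<Kv$. There are finitely many such graphs, and each contributes a constant.

Suppose $r\ge2$. From $w(\mathbf H)\ge v^{-r}a^{|\mathbf H|}$, the choice of $L$, and $\rho^{|\mathbf H|}<(Kv)^r$, we obtain
\[
\frac{\kappa^{|\mathbf H|}}{w(\mathbf H)^3}\le v^{3r}\rho^{(L-3)|\mathbf H|}\le(Kv)^{Lr}\le n^{r/2}\le n^{r-1}.
\]
The third inequality holds because $v\le D+1$, so that $(Kv)^L=O(n^{1/5})$. Thus $\mathbf H$ contributes at most $w(\mathbf H)^2$, and Lemma~\ref{lem-sum} finishes the proof.
\end{proof}

\subsection{Reduction to polynomials of one graph}

The lower bound follows from the next inequality, which involves neither $\pi_*$ nor a second graph.

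\begin{proposition}\label{prop-one}
For all real coefficients $z_S$, the polynomial $g=\sum_{|S|\le D}z_SY_S$ satisfies
\[
\Eb[\one_{\mathcal E}\,g^2]\le C\delta^{-1}\sum_Sw(S)z_S^2 .
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm-lower}, assuming Proposition~\ref{prop-one}]
Consider the matrix
\[
\Sigma_{\mathbf H,\mathbf I}=\Eb\big[\one_{\mathcal E}X_{\mathbf H}(A)X_{\mathbf I}(B)\big],
\]
indexed by unlabeled graphs with at most $D$ edges, including the empty graph. The event $\mathcal E$ and the law of $G$ are invariant under relabeling, and $\pi_*$ is uniform. So $\Pb'$ is invariant under relabeling $A$ and $B$ separately. It follows that
\[
\Eb[\one_{\mathcal E}\psi_S(A)\psi_T(B)]=(N_{\mathbf H}N_{\mathbf I})^{-1/2}\,\Sigma_{\mathbf H,\mathbf I}\qquad\text{for }S\cong\mathbf H,\ T\cong\mathbf I .
\]
The squares of these numbers sum to $\sum_{\mathbf H,\mathbf I}\Sigma_{\mathbf H,\mathbf I}^2$. If $f$ has degree at most $D$, expanding it in the orthonormal basis and applying Cauchy--Schwarz gives
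\begin{equation}\label{eq-frob}
\big(\Eb[\one_{\mathcal E}f]\big)^2\le\Eb_\Qb[f^2]\sum_{\mathbf H,\mathbf I}\Sigma_{\mathbf H,\mathbf I}^2 .
\end{equation}

Given $(G,\pi_*)$, the graphs $A$ and $B$ are independent. Since $X_{\mathbf H}$ is invariant, both $X_{\mathbf H}(A)$ and $X_{\mathbf H}(B)$ have conditional mean $\overline Y_{\mathbf H}=N_{\mathbf H}^{-1/2}\sum_{S\cong\mathbf H}Y_S$. Therefore
\[
\Sigma_{\mathbf H,\mathbf I}=\Eb\big[\one_{\mathcal E}\overline Y_{\mathbf H}\overline Y_{\mathbf I}\big],
\]
so $\Sigma$ is a Gram matrix. Applying Proposition~\ref{prop-one} to linear combinations of the $\overline Y_{\mathbf H}$ shows that
\[
0\preceq\Sigma\preceq\Delta,\qquad\text{where }\Delta=C\delta^{-1}\operatorname{diag}(w(\mathbf H)).
\]
The product of two positive semidefinite matrices has nonnegative trace, so $\tr\Delta^2-\tr\Sigma^2=\tr[(\Delta-\Sigma)(\Delta+\Sigma)]\ge0$. By Lemma~\ref{lem-sum},
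\[
\sum_{\mathbf H,\mathbf I}\Sigma_{\mathbf H,\mathbf I}^2=\tr\Sigma^2\le\tr\Delta^2=O(\delta^{-2}).
\]
Together with \eqref{eq-frob} and $\Pb_*(\mathcal E)\ge\frac12$, this proves Item~(2).

Item~(3) follows by a standard argument; compare \cite[Proposition~6.2]{BAH22}. Suppose that $f$ has degree at most $D$ and strongly separates $\Qb$ from one of $\Pb,\Pb'$. Normalize it to have mean $0$ under $\Qb$ and mean $1$ under that measure. Then $\Eb_\Qb f^2\to0$, so $\Eb_{\Pb'}f\to0$ by Item~(2). This is a contradiction in the case of $\Pb'$. In the case of $\Pb$, it contradicts $\Eb_{\Pb'}|f-1|\le2\,\Eb_\Pb|f-1|\to0$.
\end{proof}

\subsection{Bounds on second moments}

We deduce Proposition~\ref{prop-one} from an estimate without conditioning.

\begin{lemma}\label{lem-moment}
For all real coefficients $z_S$,
\[
\Eb\Big[\Big(\sum_{|S|\le D}z_SY_S\Big)^2\Big]\le C\sum_SK^{r(S)}u(S)z_S^2 .
\]
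\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop-one}, assuming Lemma~\ref{lem-moment}]
Split each $S$ into the union $R$ of its bad components and the union $T$ of its good components. This gives
\[
g=\sum_{R\in\mathcal R}Y_R\,g_R,\qquad g_R=\sum_Tz_{R\cup T}Y_T,
\]
where $T$ runs over the graphs that are vertex-disjoint from $R$, have only good components, and have at most $D-|R|$ edges. By Cauchy--Schwarz and \eqref{eq-Z}, we have the pointwise bound
\[
g^2\le Z\sum_{R\in\mathcal R}w(R)\,\frac{|Y_R|}{\Eb|Y_R|}\,g_R^2 .
\]
The restrictions of $G$ to disjoint vertex sets are independent, so $Y_R$ and $g_R$ are independent. Dividing by $Z$, taking expectations, and using Lemma~\ref{lem-moment} with \eqref{eq-good}, we get
\[
\Eb[g^2/Z]\le\sum_Rw(R)\,\Eb g_R^2\le C\sum_{R}\sum_Tw(R)w(T)z_{R\cup T}^2=C\sum_Sw(S)z_S^2 .
\]
On $\mathcal E$ we have $Z\le C/\delta$ by Lemma~\ref{lem-Z}, and the proposition follows.
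\end{proof}

It remains to prove Lemma~\ref{lem-moment}. Fix $S\subset\mathcal K_n$ with $|S|\le D$. We will describe another graph by the edges it adds to $S$ and the edges it removes from $S$. Let $\mathcal U$ be the set of graphs $U$ with $S\subset U\subset\mathcal K_n$ and $|U|\le2D$ such that every edge of $U\setminus S$ lies on a cycle of $U$. For $F\subset S$, let $v_2(F)$ be the number of vertices that have degree $2$ in both $F$ and $S$, and put $j(F)=|F|-v_2(F)$. Define
\[
\Phi(U)=k^{r(U)-r(S)}\,b^{|U|-|S|}\,n^{-(|U|-|S|+v(U)-v(S))/2},\qquad
\Psi(F)=s^{|S|-|F|}\,b^{|F|}\,n^{-j(F)/6}.
\]
The following two sums are estimated in Appendix~\ref{app-graphs}.

\begin{lemma}\label{lem-enum}
Uniformly in $S$, we have
\[
\text{\rm(i)}\ \ \sum_{U\in\mathcal U}\Phi(U)=O(1),\qquad\qquad
\text{\rm(ii)}\ \ \sum_{F\subset S}\Psi(F)\le(2/\eta)^{r(S)}u(S).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem-moment}]
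Since $2|z_Sz_T|\le z_S^2\,n^{(v(S)-v(T))/2}+z_T^2\,n^{(v(T)-v(S))/2}$, it suffices to prove for each $S$ that
\begin{equation}\label{eq-row}
\sum_{|T|\le D}\big|\Eb[Y_SY_T]\big|\,n^{(v(S)-v(T))/2}\le CK^{r(S)}u(S).
\end{equation}
The graph $T$ is determined by $U=S\cup T$ and $F=S\setminus T$. In \eqref{eq-edge}, the first conditional moment has no constant term, and its coefficient of $\omega_e$ is at most $b/\sqrt n$. Both coefficients of the second conditional moment lie in $[0,s]$. Conditioning on $\sigma$ and using Lemma~\ref{lem-flow}(i), we find
\begin{equation}\label{eq-entry}
\big|\Eb[Y_SY_T]\big|\le k^{r(U)}s^{|S|-|F|}(b/\sqrt n)^{|F|+|U|-|S|}.
\end{equation}
By Lemma~\ref{lem-flow}(ii), we need only consider those $T$ for which every edge of $S\triangle T$ lies on a cycle of $U$. In particular, $U\in\mathcal U$.

Consider a vertex of $U$ that is not a vertex of $T$. All its edges in $U$ belong to $F$. It has at least two of them, since they lie on cycles. So either it is counted by $v_2(F)$, or it has degree at least $3$ in $F$. Let $v_3$ be the number of vertices of degree at least $3$ in $F$. Summing degrees gives $2v_2(F)+3v_3\le2|F|$, that is, $v_3\le\frac23j(F)$. Hence
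\begin{equation}\label{eq-vertices}
v(U)-v(T)\le v_2(F)+v_3\le|F|-\tfrac13j(F).
\end{equation}
Write $v(S)-v(T)=(v(U)-v(T))-(v(U)-v(S))$. Then \eqref{eq-entry} and \eqref{eq-vertices} show that the term of $T$ in \eqref{eq-row} is at most $k^{r(S)}\Phi(U)\Psi(F)$. Summing over all $U\in\mathcal U$ and $F\subset S$ with Lemma~\ref{lem-enum} gives \eqref{eq-row}, because $K=2k/\eta$.
\end{proof}

\appendix

\section{Supplementary proof for Section~\ref{sec-upper}}\label{app-time}

\begin{proof}[Proof of Lemma~\ref{lem-time}]
Put $h=\lceil\log n\rceil$. Under either measure, the probability that $A$ or $B$ has a vertex of degree at least $h$ is at most $2n\binom nh(kq)^h\le2n(3k\lambda/h)^h=o(1)$.

Suppose all degrees are at most $\log n$, and build adjacency lists in $O(n^2)$ steps. In this proof we allow isolated vertices. Let $H$ be a connected graph with at most $m+1$ vertices. We can list all homomorphisms from $H$ to $A$ by choosing the image of one vertex and extending along a spanning tree. This examines at most $n(\log n)^m=n^{1+o(1)}$ maps, and in particular it computes $f_{\rm cyc}$.

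The number $\hom(H,A)$ of homomorphisms is multiplicative over components of $H$, so it can also be computed in $n^{1+o(1)}$ steps when $H$ is disconnected. M\"obius inversion over the partitions $\mathcal P$ of the vertex set of $H$ \cite[Section~5.2]{Lovasz12} then gives the number of injective homomorphisms:
\[
\operatorname{inj}(H,A)=\sum_{\mathcal P}\hom(H/\mathcal P,A)\prod_{V\in\mathcal P}(-1)^{|V|-1}(|V|-1)!\,.
\]
Here $H/\mathcal P$ identifies the vertices within each block, and a quotient with a loop contributes zero. Finally, expanding the centered product gives
\[
\sum_{S\cong\mathbf T}\prod_{e\in S}(A_e-q)=\frac1{|\operatorname{Aut}(\mathbf T)|}\sum_{H}(-q)^{m-|H|}\operatorname{inj}(H,A),
\]
where $H$ runs over the $2^m$ spanning subgraphs of $\mathbf T$. The same formulas apply to $B$. All trees, automorphisms, spanning subgraphs and partitions can be listed by brute force in $m^{O(m)}$ steps. By \eqref{eq-m}, the total cost is $O(n^2)+n^{1+o(1)}$.
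\end{proof}

\section{Enumeration of graphs}\label{app-graphs}

\begin{proof}[Proof of Lemma~\ref{lem-sum}]
For a nonempty connected $\mathbf H$, Definition~\ref{def-weight} and \eqref{eq-beta} give
\[
w(\mathbf H)^2=v(\mathbf H)^{-2r(\mathbf H)}\prod_{\text{threads }P}\max\big\{(\rho a)^{2|P|},\ \eta^2(\rho b)^{2|P|}\big\}\le\beta<1 .
\]
Replace each thread for which the second term is strictly larger by a single edge, marked with the length of that thread. A closed thread becomes a loop. The result is a connected multigraph $\Gamma$ with $r(\Gamma)=r(\mathbf H)$ and $v(\Gamma)\le v(\mathbf H)$. Together with its marks it determines $\mathbf H$, by subdivision.

In the product above, an unmarked edge of $\Gamma$ contributes $(\rho a)^2$, and an edge with mark $\ell$ contributes $\eta^2(\rho b)^{2\ell}$. Summing over all ways to mark the edges, we see that the graphs $\mathbf H$ that lead to a given $\Gamma$ contribute at most $v(\Gamma)^{-2r(\Gamma)}\beta^{|\Gamma|}$.

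A connected multigraph with $v$ vertices and cycle rank $r$ is a tree with $r$ extra edges. So there are at most $t_{v-1}v^{2r}$ of them up to isomorphism, where $t_0=1$. Since $\beta<\alpha$, \eqref{eq-otter} yields
\[
\sum_{\mathbf H\text{ connected}}w(\mathbf H)^2\le\sum_{v\ge1}\sum_{r\ge0}t_{v-1}\beta^{v-1+r}<\infty .
\]
An unlabeled graph is a multiset of nonempty connected ones. The sum over all graphs therefore equals $\prod_{\mathbf H\text{ connected}}(1-w(\mathbf H)^2)^{-1}$, which is finite.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-enum}(i)]
We use an ear decomposition; a similar decomposition into cycles and paths appears in \cite[Appendix~B]{CDGL24}. Build $U$ from $S$ as follows. While some edge $e$ of $U$ is missing, choose a cycle of $U$ through $e$.
\begin{itemize}
\item If the cycle is vertex-disjoint from the current graph, add all of it. This adds $\ell$ edges and $\ell$ vertices, for some $\ell\ge3$.
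\item Otherwise, follow the cycle from $e$ in both directions until it first meets the current graph, and add this arc, called an \emph{ear}. Its two ends may coincide. This adds $\ell$ edges and $\ell-1$ vertices, for some $\ell\ge1$.
\end{itemize}
Each step raises the cycle rank by at most $1$. So $\Phi(U)$ is at most the product of a factor $kb^\ell n^{-\ell}$ for each added cycle and a factor $kb^\ell n^{-\ell+1/2}$ for each ear.

The graph $U$ is determined by the set of added cycles and the sequence of ears. There are at most $n^\ell$ cycles of length $\ell$. Given the cycles and the earlier ears, the ends of the next ear lie in a known set of at most $4D$ vertices, so there are at most $16D^2n^{\ell-1}$ choices for an ear of length $\ell$. Writing $\theta=k\sum_{\ell\ge1}b^\ell$, we conclude that
\[
\sum_{U\in\mathcal U}\Phi(U)\le\prod_{\ell\ge3}\big(1+kb^\ell n^{-\ell}\big)^{n^\ell}\cdot\sum_{i\ge0}\Big(\frac{16\,\theta D^2}{\sqrt n}\Big)^i\le2\exp(\theta).\qedhere
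\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-enum}(ii)]
The two edges at a vertex of degree $2$ in $S$ lie in the same thread. Hence $j(F)=\sum_Pj(F\cap P)$, and the sum factors over the threads $P$ of $S$.

Let $P$ have $\ell$ edges, and let $F\subset P$ be nonempty. Set aside the case in which $P$ is a cycle component and $F=P$. In every other case $F$ splits into maximal runs of consecutive edges. A run with $h$ edges contains $h-1$ vertices counted by $v_2(F)$, so the number of runs is $j(F)\ge1$. A run is determined by its first edge and its length, so at most $D^{2j}$ sets $F$ have $j$ runs. Since $s\le b$, these sets and the empty set contribute at most
\[
s^\ell+b^\ell\sum_{j\ge1}\big(D^2n^{-1/6}\big)^j\le\Big(\frac sa+o(1)\Big)\max\{a^\ell,\eta b^\ell\}\le\max\{a^\ell,\eta b^\ell\}.
\]
Here we used $D\le n^{1/15}$, and the $o(1)$ term does not depend on $\ell$.

For a cycle component, the case set aside adds $b^\ell$. This increases the bound by a factor of at most $1+1/\eta\le2/\eta$. As $S$ has at most $r(S)$ cycle components, multiplying over the threads completes the proof.
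\end{proof}

\end{document}
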